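# Near-Linear Equivalence Checking for Simple Grammars

Claude

*Autonomous unpublished manuscript*

## Abstract

In a simple grammar, a variable and an input letter determine at most one production. Language equivalence of such grammars has been known to be decidable since 1966, and a long series of algorithms has lowered its cost to roughly cubic time. To our knowledge, no near-linear algorithm like the one for finite automata has been available.

We give a zero-error randomized algorithm that takes an expected $O(NL\,\mathrm{polylog}\,N)$ arithmetic operations. Here $N$ is the size of the grammar and $L$ is the bit length of its largest norm, the norm of a variable being the length of a shortest word it derives. The bound is near-linear for grammars with polynomial norms and near-quadratic for all grammars.

The algorithm extends the signature-based partition refinement of Jacobs and Wißmann to signatures that are exponentially long strings. Its main tool is a locally consistent sample of string positions from which nothing has to be removed when a class splits.

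## 1 Introduction

Deterministic recursion appears in predictive parsers, in pushdown automata with one state, and in sequential process calculi. Its basic model is the *simple grammar*: every production has the form $X\to a\alpha$, and there is at most one for each variable $X$ and letter $a$. These grammars are the classical first step beyond finite automata at which language equivalence remains decidable.

For finite automata, equivalence and minimization take near-linear time [11]. For simple grammars of size $N$ and largest norm $v$, the known algorithms are

- the original decision procedure of Korenjak and Hopcroft [17],
- Caucal's $O(N^3v)$ algorithm [4], where $v$ may be exponential in $N$,
- the first polynomial algorithm, by Hirshfeld, Jerrum and Moller [10],
- algorithms running in time $O(N^7\log^2N)$ or $O(N^5\,\mathrm{polylog}\,v)$ [2], $O(N^6\,\mathrm{polylog}\,N)$ [18], and $O(N^5)$ [7],
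- Czerwiński's $O(N^3\,\mathrm{polylog}\,N)$ algorithm [6], the best that we know of.

Jacobs and Wißmann [12] showed that little is needed for fast partition refinement on finite systems. Each state has a *signature*, computed from the class names of its successors. When a class splits, its largest part keeps the name, and only the signatures that mention a changed name are recomputed.

Two obstacles prevent a direct use of this idea for grammars. First, the natural signature of a variable is an exponentially long string of class names, and one name can occur in all signatures. Second, signatures have to be compared after a common suffix has been removed, and that suffix can shrink in every round.

We overcome both and compute language equivalence of all variables in

$$O(N\cdot L\cdot \mathrm{polylog}\,N),\qquad L=\lceil\log_2(v+1)\rceil=O(N),$$

expected operations on numbers of $O(L+\log N)$ bits. The answer is always correct. Up to the polylogarithmic factor, this is the cost of Jeż's algorithm for comparing just two compressed strings of length $v$ [13]. Counting bit operations adds another factor $L$, which leaves the bound near-linear for polynomial norms.

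**Outline.**

- **Section 2:** The problem and the algorithm, informally.
- **Section 3:** Simple grammars and their signatures.
- **Section 4:** The data structure, the algorithm and their analysis.
- **Section 5:** Instances, including a weaker bound for nondeterministic grammars.
- **Section 6:** What remains open.

The proofs are in Appendix A.

## 2 Fast Equivalence Checking in a Nutshell

Consider the grammar

$$X\to aYY\mid bY,\qquad Z\to aY\mid b,\qquad W\to aYZ\mid bY,\qquad Y\to b.$$

The words $X$ and $ZY$ both generate $\{abb,bb\}$. So an equivalence on variables alone cannot describe the answer: we also have to compare words.

### 2.1 The naive algorithm

Follow a shortest derivation of a variable and list the variables that are expanded. We call this list the *unfolding*. Here $X,Z,W,Y$ unfold to $XY,Z,WY,Y$. Given a partition of the variables, let $h(\alpha)$ be the unfolding of $\alpha$ with each variable replaced by its class name.

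We start by grouping variables with the same initial letters, so $P=\{X,Z,W\}$ and $Q=\{Y\}$. For each variable we write down its own string and those of its right-hand sides. Removing their common suffix gives the signature.

| Variable | own string | after $a$ | after $b$ | signature |
|---|---|---|---|---|
| $Z$ | $P$ | $Q$ | $\varepsilon$ | $(P;Q;\varepsilon)$ |
| $X$ | $PQ$ | $QQ$ | $Q$ | $(P;Q;\varepsilon)$ |
| $W$ | $PQ$ | $QP$ | $Q$ | $(PQ;QP;Q)$ |

Thus $W$ leaves its class, after which no class splits again. At that point two words are equivalent exactly when they have the same string. For instance, $h(X)=PQ=h(ZY)$.

### 2.2 The challenge

There can be linearly many rounds, and each of them compares linearly many compressed strings.

**Can all rounds together be made about as cheap as a single one?**

### 2.3 Hopcroft's trick

If the largest part of every split keeps its name, each of $n$ objects is renamed at most $\log_2 n$ times. In [12] this bounds the number of signature computations, because each signature mentions few names. Our strings mention many. We therefore add intermediate objects that each mention only logarithmically many names, and apply the trick to them as well.

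### 2.4 A sketch of the efficient algorithm

The intermediate objects are *anchors*. An anchor of level $\ell$ is a string position that represents its surroundings up to a distance of about $2^\ell$. Its signature lists the nearby anchors of the level below. Positions with equal surroundings must agree on whether they are anchors.

Refinement helps here: **surroundings that are equal now were equal in every earlier round.** A consistent choice of anchors therefore stays consistent, and no anchor ever needs to be removed. We only add anchors where a periodic stretch has stopped being periodic. A random rule keeps their total number small.

For the moving suffix, we link neighbouring variables in each class. The places at which two linked variables can be cut to obtain equal remainders form a shrinking interval. We watch only its median, so each alarm halves the interval.

## 3 Simple Grammars and Signatures, Formally

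**Definition 3.1.** A *simple grammar* has a finite set $V$ of variables, a finite ordered alphabet, and productions $X\to a\,\alpha_{X,a}$ with $\alpha_{X,a}\in V^*$, at most one for each pair $(X,a)$. Its size $N\ge2$ is the total length of the productions. We write $\mathcal L(\alpha)$ for the language of $\alpha\in V^*$, and $\alpha\sim\beta$ if $\mathcal L(\alpha)=\mathcal L(\beta)$. The *norm* $\|\alpha\|$ is the length of a shortest word in $\mathcal L(\alpha)$.

Variables with empty language can be removed in linear time, so we assume that there are none. Let $n=|V|$, and let $\deg X$ be the number of productions of $X$. Reading the letter $a$ takes $X\gamma$ to $\alpha_{X,a}\gamma$. Every $\mathcal L(\alpha)$ is prefix-free, and the norm is additive. The next fact is classical [17].

**Lemma 3.2.** If $X\gamma\sim Y\delta$ and $\|Y\|\le\|X\|$, then $X\sim Y\eta$ for some $\eta\in V^*$.

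**Definition 3.3.** The *leading letter* of $X$ is the least $a$ with $\|\alpha_{X,a}\|=\|X\|-1$. The *unfolding* is the morphism $w\colon V^*\to V^*$ defined by $w(X)=X\,w(\alpha_{X,a})$ for this letter. For a partition $\Pi$ of $V$, the string $h(\alpha)$ is obtained from $w(\alpha)$ by replacing each variable with its class.

The recursion decreases the norm, and $|h(\alpha)|=\|\alpha\|$. Let $\mathcal N=\{\|X\| : X\in V\}$.

**Definition 3.4.** Let $k\in\mathcal N$ with $k\le\|X\|$. Consider the tuple consisting of $h(X)$ and the strings $h(\alpha_{X,a})$, the latter indexed by $a$.

- $\mathrm{trim}_k(X)$ is this tuple with the last $\|X\|-k$ symbols deleted from each string.
- $X$ *can be cut at* $k$ if the deleted suffixes are all equal.
- The *signature* $\mathrm{sig}(X)$ is $\mathrm{trim}_k(X)$ for the least $k$ at which $X$ can be cut.
- $I(X,Y)$ is the set of $k$ at which both $X$ and $Y$ can be cut and $\mathrm{trim}_k(X)=\mathrm{trim}_k(Y)$.

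The deletions are possible because $\|\alpha_{X,a}\|\ge\|X\|-1$. The signature exists because $X$ can be cut at $\|X\|$. Its first symbol is the class of $X$.

**Lemma 3.5.** The set $I(X,Y)$ is an interval of $\mathcal N$, and it can only shrink when $\Pi$ is refined. It is nonempty if and only if $\mathrm{sig}(X)=\mathrm{sig}(Y)$.

## 4 Partition Refinement on Compressed Strings

### 4.1 Representing long strings

We use a RAM with unit-cost arithmetic on numbers of $O(L+\log N)$ bits. We write $\tilde O$ to hide factors polylogarithmic in $N$. All norms can be computed in $O(N\log N)$ operations [16].

Let $T\in V^*$ be the concatenation of all $w(X)$ and all $w(\alpha_{X,a})$, and put $\lambda=\lceil\log_2|T|\rceil=O(L+\log N)$. The string $T$ does not depend on the partition. All strings in Definition 3.4 are factors of $T$, read through $\Pi$.

A *straight-line program* is an acyclic grammar for one string, with one rule $A\to BC$ or $A\to\text{letter}$ for each of its nonterminals. Definition 3.3 gives such a program of size $O(N)$ for $T$. Ganardi, Jeż and Lohrey [8] show that a program of size $g$ for $T$ can be transformed in time $O(g)$ into one of size $O(g)$ and depth $O(\log|T|)$. We use this balanced program, and call its nonterminals *nodes*.

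### 4.2 The naive method

Let $\Pi_0$ group the variables that have productions for the same letters. Let $\Pi_{t+1}$ group the variables that have the same signature with respect to $\Pi_t$. Each partition refines its predecessor, so the sequence is stationary after at most $n$ steps.

**Theorem 4.1.** If $\Pi_{t+1}=\Pi_t$, then, with respect to $\Pi_t$, all $\alpha,\beta\in V^*$ satisfy

$$\alpha\sim\beta\iff h(\alpha)=h(\beta).$$

### 4.3 The anchor data structure

In this subsection $\Pi_0,\Pi_1,\dots$ may be any sequence of successively finer partitions of $V$, one per *round*. Extend $T$ to all integer positions with a blank that has a class of its own. We write $T[x]$ for the class at position $x$ in the current round, and equality of factors always refers to these classes.

Put $\tau_\ell=2^{\ell-5}$. Radii may be fractional, while positions and offsets are integers.

**Definition 4.2.** Every position is an *anchor of level 0*, and two such anchors $x,y$ are *equivalent* if $T[x]=T[y]$. In each round, level $\ell+1$ is obtained from level $\ell$ as follows, where $\tau=\tau_\ell$.

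1. A level-$\ell$ anchor is *isolated* if no other level-$\ell$ anchor within distance $\tau$ is equivalent to it.
2. An independent coin with heads probability $1/8$ is tossed for each equivalence class of level $\ell$. An anchor that is isolated for the first time receives the outcome for its class and holds it permanently.
3. After that, an anchor that is isolated for the first time is *promoted* if it holds heads, or if no level-$\ell$ anchor within distance $\tau$ holds heads. It is a level-$(\ell+1)$ anchor from this round on.
4. The *view* of a level-$(\ell+1)$ anchor $i$ is the set of pairs $(j-i,\ \text{class of }j)$ for the level-$\ell$ anchors $j$ with $|j-i|\le18\tau$. Two level-$(\ell+1)$ anchors are *equivalent* if they were promoted in the same round and have had equal views in that round and every later one.

Anchors are never removed. An equivalence class may split, but it never gains members.

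**Lemma 4.3.** The following hold in every round and at every level $\ell$, whatever the coins show.

- **(a)** If $T[i+d]=T[j+d]$ for all $|d|\le18\tau_\ell$, then $i$ and $j$ are either both non-anchors or equivalent anchors.
- **(b)** If $i,j$ are equivalent anchors, then $T[i+d]=T[j+d]$ for all $|d|\le8\tau_\ell$.
- **(c)** If $T[x]\ne T[y]$ and $T[x-d]=T[y-d]$ for all $0<d\le2\tau_\ell$, then there is an anchor within distance $2\tau_\ell$ of $x$ or of $y$. The same holds with $+d$ in place of $-d$.

**Lemma 4.4.** Fix the sequence of partitions and a half-open interval of length $\tau_\ell$. Let $S$ be the number of positions in it that ever become level-$\ell$ anchors. Then $\mathbb E\,e^{S/64}\le2$.

**Codes.** A level-$\ell$ anchor is *inside* an interval if the interval contains all positions within distance $18\tau_\ell$ of the anchor. For a factor $u$ of $T$, let $J^-_\ell$ consist of the positions of $u$ within distance $64\tau_\ell$ of its first position. Define $J^+_\ell$ likewise for its last position.

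The *code* of $u$ consists of $|u|$ and one component for each $0\le\ell\le\lambda$ and each sign. That component lists the level-$\ell$ anchors inside $J_\ell^\pm$, with their offsets in $u$ and their classes.

**Lemma 4.5.** Two factors are equal if and only if their codes are equal.

**Lists.** We store only a small part of the anchors. The *marks* of a node $A$ are the first and last positions of its string. If $A\to BC$, the last position of $B$ and the first position of $C$ are also marks.

The list $\mathrm{List}(A,\ell)$ holds the level-$\ell$ anchors that are inside $A$ and within distance $64\tau_\ell$ of a mark. Each entry has a position and a class name. By Lemma 4.3(a), the list is the same for all occurrences of $A$ in $T$.

An anchor is *native* to $A$ if it is inside $A$ but not inside a child of $A$. We maintain the partition of the native anchors of each level, and all other entries copy their names from these. A round processes the levels in increasing order. At level 0, the native anchors are the leaves, and they carry the names of $\Pi$. At level $\ell+1$ we do the following.

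1. For each $A$ whose $\mathrm{List}(A,\ell)$ has changed, scan that list to find the newly promoted native anchors and to recompute the views of the old ones. Mark an old anchor *dirty* if its view, written with names, has changed.
2. Group the new anchors by view and give each group a fresh name.
3. Split each old class with dirty members, using their views and the view of one clean member if there is one. The largest part keeps the name and the others receive fresh names.

At each level we then refresh the affected lists, children before parents. Step 3 is the refinement step of [12], applied to anchors.

**Proposition 4.6.** Suppose that there are $O(N)$ rounds, that each is specified by giving fresh class names to some variables, and that each variable is renamed $O(\log N)$ times. The lists support the following operations.

- $\mathrm{Code}(u)$ returns the current code of a factor $u$, which has size $\tilde O(\lambda)$.
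- $\mathrm{Watch}(u,u')$, for currently equal factors, raises an alarm in the first round in which they differ.

All rounds together with $Q$ operations take time $\tilde O((N+Q)\lambda)$. The structure never answers wrongly, but it may abort. For a fixed sequence of partitions it aborts with probability at most $1/2$.

### 4.4 Optimized algorithm

Store each class of variables as a sequence, in a balanced tree that supports splitting, concatenation and size queries. Two consecutive variables form a *link*.

The condition $k\in I(X,Y)$ is a conjunction of $O(\deg X)$ equalities between factors of $T$. Being cuttable is upward closed in $k$, and equality of trims is downward closed. Binary search therefore finds $I(X,Y)$, or the codes of the strings in $\mathrm{sig}(X)$, with $O(\deg X\cdot\log N)$ calls to Code.

```
procedure Examine(link (X,Y))
    cancel the watches of the link and mark it clean
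    compute I(X,Y)
    if I(X,Y) is empty: break the link
    else: watch the equalities that express k ∈ I(X,Y)
          for the median k of I(X,Y)

procedure Refine
    Π := Π₀; build the lists; mark all links dirty
    while some link is dirty:
        Examine every dirty link
        for each class with a broken link:
            cut its sequence into segments at the broken links
            compute the signature of one variable per segment
            concatenate segments that have equal signatures
            Examine the new links at the junctions
            keep the old name for the largest resulting class
            choose fresh names for the other classes
        pass all fresh names to the lists, as one round
        mark dirty every link for which an alarm was raised
    return Π
```

**Theorem 4.7.** Unless the data structure aborts, Refine passes through the partitions $\Pi_0,\Pi_1,\dots$ of the naive method and returns the stationary one.

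### 4.5 Complexity analysis

A link is broken only when one of its ends is renamed. This bounds the number of links, and the choice of the median bounds the work per link.

**Lemma 4.8.** Refine renames each variable at most $\log_2n$ times and makes $O(N\log^3N)$ calls to Code and Watch.

**Theorem 4.9.** There is a zero-error randomized algorithm that partitions the variables of a simple grammar by language equivalence in an expected $O(NL\,\mathrm{polylog}\,N)$ operations. It also decides $\alpha\sim\beta$ for given words, if their lengths are counted in $N$.

Since $L=O(N)$, the bound is $\tilde O(N^2)$ for every grammar. To compare two grammars, take their disjoint union.

### 4.6 Comparison with earlier algorithms

*The decomposition line.* The polynomial algorithms [10, 2, 18, 7, 6] describe equivalence by decomposing variables into prime factors. Closest to ours is the approach of Czerwiński and Lasota [7, 6], which also refines a congruence in linearly many rounds. These algorithms recompute their compressed strings from round to round. Our unfolding is fixed and only its colouring changes, so work can be shared between rounds. Removing a common suffix mirrors the normalization of subsequential transducers [5].

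*The Hopcroft line.* Keeping the name of the largest part goes back to Hopcroft [11] and, for signatures, to Blom and Orzan [3]. We follow the general formulation of Jacobs and Wißmann [12], including the use of one clean representative per class. Their bound counts signature evaluations in a finite system with a fixed dependency graph. In our case the anchors and their dependencies are created during the run.

*The string line.* Naming substrings at doubling scales is due to Karp, Miller and Rosenberg [14]. Choosing positions by their surroundings is the idea behind locally consistent parsing [19, 1, 13, 9] and synchronizing sets [15]. Those constructions keep the equality of letters fixed. What we add is a sample that stays consistent and sparse while letters are gradually told apart.

## 5 Instances

**Finite automata.** A deterministic automaton becomes a simple grammar once an end marker is added. Its norms are at most $N$, so Theorem 4.9 recovers near-linear minimization.

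**Stateless pushdown automata.** A deterministic real-time pushdown automaton with one state, accepting by empty stack, is a simple grammar. Theorem 4.9 decides equivalence of these machines.

**Normed context-free processes.** Allow several productions for a pair $(X,a)$, still with finite norms, and replace language equivalence by strong bisimilarity. The best bound we know of is $\tilde O(N^4)$ [6]. The unfolding can no longer be fixed in advance, and our near-linear bound does not carry over. A variant of the naive method still saves a factor $N$.

**Proposition 5.1.** Bisimilarity of normed context-free processes can be decided by a zero-error randomized algorithm in an expected $\tilde O(N^2L)\subseteq\tilde O(N^3)$ operations.

## 6 Conclusions and Future Work

Equivalence of simple grammars can be decided at essentially the cost of one pass of recompression over the grammar. The reason is that partition refinement and local consistency fit together: refinement never invalidates an anchor, and Hopcroft's trick limits how often the anchor is renamed.

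We have not optimized the logarithmic factors or implemented the algorithm. We leave open whether the promotion rule can be derandomized, whether the factor $L$ can be removed, and whether normed context-free processes admit the bound of Theorem 4.9.

## A Omitted Proofs

### Proof of Lemma 3.2

Let $u$ be a shortest word of $\mathcal L(Y)$. Reading $u$ takes $Y\delta$ to $\delta$, so $X\gamma$ can read $u$ too. Since $|u|\le\|X\|$, it reaches a word $\eta\gamma$, and $\eta\gamma\sim\delta$. Thus $KM=K'M$ for $K=\mathcal L(X)$, $K'=\mathcal L(Y\eta)$ and $M=\mathcal L(\gamma)$.

Let $z$ be a shortest word of $M$, and let $x\in K$. Then $xz=x'z'$ with $x'\in K'$ and $z'\in M$, so $x'$ is a prefix of $x$. By the same argument, $x'$ has a prefix in $K$. As $K$ is prefix-free, $x=x'$. Hence $K\subseteq K'$, and the other inclusion is symmetric. ∎

### Proof of Lemma 3.5

If $X$ can be cut at $k$, it can be cut at every larger $k'\in\mathcal N$ with $k'\le\|X\|$. For $k'\le k$, the tuple $\mathrm{trim}_{k'}$ results from $\mathrm{trim}_k$ by deleting $k-k'$ symbols from each string, so equality of trims is downward closed. Hence $I(X,Y)$ is an interval. It is defined by equalities of fixed factors, and an equality that holds for a finer partition holds for a coarser one.

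Equal signatures have first strings of the same length $k$, and then $k\in I(X,Y)$. Conversely, let $k\in I(X,Y)$. For $k'\le k$, the variable $X$ can be cut at $k'$ exactly when the strings of $\mathrm{trim}_k(X)$ have a common suffix of length $k-k'$. The same criterion applies to $Y$. So their least cuts coincide, and the trims at that cut are equal. ∎

### Proof of Theorem 4.1

**Soundness.** Let the partition be stationary and $h(\alpha)=h(\beta)$. If one word is empty, so is the other. Otherwise write $\alpha=X\gamma$ and $\beta=Y\delta$. The first symbols of the strings show that $X$ and $Y$ share a class, and hence a signature. So they have productions for the same letters, and there are strings $p,q_a,s,s'$ with

$$h(X)=ps,\quad h(Y)=ps',\quad h(\alpha_{X,a})=q_as,\quad h(\alpha_{Y,a})=q_as'.$$

Cancelling $p$ gives $s\,h(\gamma)=s'\,h(\delta)$. Therefore $h(\alpha_{X,a}\gamma)=h(\alpha_{Y,a}\delta)$ for every available $a$. By induction on the length of an input, $\alpha$ and $\beta$ accept the same inputs.

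**Completeness.** We show that every $\Pi_t$ satisfies

$$X\sim Y\eta\ \Longrightarrow\ X\text{ and }Y\text{ share a class}.\tag{$*$}$$

This holds for $\Pi_0$. Assume it for $\Pi_t$.

We first claim that $\alpha\sim\beta$ implies $h(\alpha)=h(\beta)$, by induction on their common norm. Norm 0 is trivial. For $\alpha=X\gamma$ and $\beta=Y\delta$, Lemma 3.2 and $(*)$ put $X$ and $Y$ in one class. They have the same leading letter $a$, namely the least first letter of a shortest word in the common language. Now $h(\alpha)$ is that class followed by $h(\alpha_{X,a}\gamma)$, and similarly for $\beta$. The words $\alpha_{X,a}\gamma$ and $\alpha_{Y,a}\delta$ are equivalent and have smaller norm, which proves the claim.

Let $X\sim Y\eta$. Then $\alpha_{X,a}\sim\alpha_{Y,a}\eta$ for each available $a$. The claim gives

$$h(X)=h(Y)h(\eta),\qquad h(\alpha_{X,a})=h(\alpha_{Y,a})h(\eta).$$

Thus $\|Y\|\in I(X,Y)$, and Lemma 3.5 yields $(*)$ for $\Pi_{t+1}$. The claim therefore holds for the stationary partition. ∎

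### Proof of Lemma 4.3

At level 0 all three radii are less than 1 and every position is an anchor, so the statements hold. Assume them at level $\ell$ in all rounds, and write $\tau=\tau_\ell$.

**(a)** Suppose that the surroundings of $i$ and $j$ agree up to radius $36\tau$. They then agreed in all earlier rounds too. By induction, for $|e|\le18\tau$ and in every round so far, $i+e$ and $j+e$ are both non-anchors or equivalent anchors of level $\ell$.

For $|e|\le\tau$, isolation of these anchors depends only on the anchors at offsets up to $2\tau$. So $i+e$ and $j+e$ first become isolated in the same round, if at all, and receive the same coin. Hence $i$ and $j$ are promoted together or not at all, and their views have always been equal.

**(b)** Let $i,j$ be equivalent at level $\ell+1$. The offset 0 in their views shows that they are equivalent at level $\ell$, so their surroundings agree up to radius $8\tau$.

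Suppose that the least positive offset of a mismatch is $d\le16\tau$. By (c) at level $\ell$, one of $i,j$ has a level-$\ell$ anchor at an offset $e$ with $|e-d|\le2\tau$. Since $|e|\le18\tau$ and the views agree, $i+e$ and $j+e$ are equivalent anchors. Then (b) at level $\ell$ excludes the mismatch at $d$. Negative offsets are symmetric.

**(c)** Suppose that $T[x]\ne T[y]$ and $T[x-d]=T[y-d]$ for $0<d\le4\tau$. Every isolated anchor has a promoted anchor within distance $\tau$: either itself or one that holds heads. It therefore suffices to find an isolated level-$\ell$ anchor within distance $3\tau$ of $x$ or $y$. Assume that there is none.

By induction, and after exchanging $x$ and $y$ if necessary, there is an anchor within distance $2\tau$ of $x$. It is equivalent to another anchor at a distance $p$ with $1\le p\le\tau$. The left one of these two is within distance $3\tau$ of $x$, so (b) gives

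$$T[z]=T[z+p]\qquad\text{for }|z-x|\le5\tau.$$

Transferring this from $x$ to $y$, we obtain

$$T[y-d]=T[y-d-p]\quad\text{for }0<d\le2\tau,\qquad T[y-p]=T[x-p]=T[x]\ne T[y].\tag{1}$$

So (c) at level $\ell$ applies to $y$ and $y-p$, and gives an anchor within distance $3\tau$ of $y$. This anchor is not isolated either. As before, (b) yields a $q$ with $1\le q\le\tau$ and $T[z]=T[z+q]$ for $|z-y|\le4\tau$. Using this twice and (1) once,

$$T[y]=T[y-q]=T[y-q-p]=T[y-p],$$

which contradicts (1). The proof for $+d$ is the mirror image. ∎

### Proof of Lemma 4.4

At level 0 we have $S\le1$. For the induction step, cut an interval of length $\tau_{\ell+1}$ into two half-open halves. Condition on the coins for levels below $\ell$. This fixes the level-$\ell$ anchors, their classes, and the rounds in which they first become isolated.

Fix one half, and let $S'$ be the number of its positions that ever become level-$\ell$ anchors. Order those that become isolated by the round in which this first happens, breaking ties by position. Any two of them are within distance $\tau_\ell$. If they first become isolated in the same round, they thus belong to different classes. Their coins are therefore independent.

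Let $H$ be the number of heads in this sequence, and let $G$ be the number of tails before the first head, or all tails if there is no head. An anchor with tails that comes after a head is not promoted. So at most $H+G$ anchors of this half are promoted.

Since $e^{1/16}-1\le1/8$, the conditional expectation of $e^{H/16}$ is at most $(1+1/64)^{S'}\le e^{S'/64}$. By induction, $\mathbb E\,e^{H/16}\le2$. The variable $G$ is dominated by a geometric one, so

$$\mathbb E\,e^{G/16}\le\sum_{g\ge0}\frac18\Big(\frac78\Big)^ge^{g/16}=\frac1{8-7e^{1/16}}<2.$$

For the two halves together we have $S\le H_1+G_1+H_2+G_2$. Hölder's inequality with four exponents equal to 4 gives $\mathbb E\,e^{S/64}\le2$. It needs no independence between the halves. ∎

### Proof of Lemma 4.5

Equal factors have equal codes by Lemma 4.3(a). Conversely, suppose that two factors of length $m$ have equal codes but differ. Either their first mismatch is in the left half or their last mismatch is in the right half. By symmetry, let the first mismatch have offset $d\le(m-1)/2$.

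If $d=0$, the level-0 components differ. Otherwise choose $\ell$ with $20\tau_\ell\le d<40\tau_\ell$. Then $0\le\ell\le\lambda$. By Lemma 4.3(c), one factor has a level-$\ell$ anchor at an offset $e$ with $|e-d|\le2\tau_\ell$.

The offsets within distance $18\tau_\ell$ of $e$ lie between $d-20\tau_\ell\ge0$ and $d+20\tau_\ell\le\min(60\tau_\ell,\,m-1)$. So this anchor is inside $J^-_\ell$ and occurs in the code. The other factor then has an equivalent anchor at offset $e$, and Lemma 4.3(b) contradicts the mismatch at $d$. ∎

### Proof of Proposition 4.6

**The lists can be maintained.** Let $A\to BC$. An entry of $\mathrm{List}(A,\ell)$ that is inside $B$ is within distance $64\tau_\ell$ of an end of $B$. It therefore occurs in $\mathrm{List}(B,\ell)$, and likewise for $C$. Every other entry is native. So the list is determined by the lists of the children and the native anchors of $A$.

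Let $i$ be a position at which a level-$(\ell+1)$ anchor would be native to $A$, and put $\tau=\tau_\ell$. Then $i$ is within distance $36\tau$ of a mark, and $A$ contains all positions within distance $36\tau$ of $i$. Every level-$\ell$ anchor within distance $18\tau$ of $i$ is thus inside $A$ and within distance $54\tau$ of a mark. All of them occur in $\mathrm{List}(A,\ell)$.

These entries determine the view of $i$ and the isolation of all anchors within distance $\tau$ of $i$. We store the coins of the latter with their entries. New coins are tossed on demand and kept in a dictionary indexed by class name, separately for each round and level. Isolation and named views can change only when the list changes, so step 1 finds all promotions and all changed views.

The clean members of a class had equal named views in the previous round and still do. One of them therefore suffices in step 3. By induction over rounds and levels, two entries have the same name exactly when they are equivalent according to Definition 4.2.

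**The lists are short.** There are $O(N\lambda)=N^{O(1)}$ lists. Fix one occurrence of each node. The positions eligible for a level-$\ell$ list are covered by $O(1)$ intervals of length $\tau_\ell$. Lemma 4.4, Markov's inequality and a union bound give a $\kappa=O(\log N)$ such that, with probability at least $1/2$, no list ever has more than $\kappa$ entries. We abort as soon as a list is longer.

**The cost of the rounds.** Each level has $O(N\kappa)$ native anchors. A class never gains members, and a renamed anchor enters a class of at most half the previous size. Above level 0, each native anchor is therefore renamed $O(\log N)$ times. At level 0 this holds by assumption.

Every entry always copies the same native anchor, and entries are never deleted. Hence each list changes in only $O(\log^2N)$ rounds. A change to $\mathrm{List}(A,\ell)$ causes one scan in step 1, at most $\kappa$ dirty anchors, and at most one refresh at each parent of $A$. A change to a native anchor of $A$ also causes a refresh at $A$. Each scan or refresh costs $\tilde O(1)$, using priority queues to visit only the affected nodes, and the program has $O(N)$ edges.

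Splitting a class costs $\tilde O(1)$ per dirty member. Its clean members are enumerated only when their part is not the largest, in which case they number at most the dirty ones. The total is $\tilde O(N)$ per level, plus $O(\lambda)$ overhead per round.

**The operations.** For an interval $J_\ell^\pm$, take the lowest node $A$ of the derivation tree that contains it. Either $A$ is a leaf, or the interval contains the two marks at the boundary between its children. The interval has diameter at most $64\tau_\ell$, so all level-$\ell$ anchors inside it are in $\mathrm{List}(A,\ell)$. These nodes lie on the paths from the root to the two ends of the factor. Two descents of length $O(\lambda)$ find them all, so Code costs $\tilde O(\lambda)$.

A watch subscribes to the $O(\lambda)$ lists from which its two codes are read. After each round, it compares again the components whose lists have changed. By Lemma 4.5, this detects the first round in which the factors differ. Each list changes $O(\log^2N)$ times, so a watch costs $\tilde O(\lambda)$ over its lifetime. ∎

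### Proof of Theorem 4.7

We show that at the start of iteration $t$ the partition is $\Pi_t$ and every clean link has a nonempty interval. This holds for $t=0$, when all links are dirty.

After the dirty links have been examined, Lemma 3.5 shows that a link is unbroken exactly when its ends have equal signatures. The signature is thus constant on every segment and on every class without a broken link. Grouping the segments by signature produces $\Pi_{t+1}$.

The links at the junctions join equal signatures, so every link now watches a cut that is valid for $\Pi_t$. If it receives no alarm during the update, that cut is also valid for $\Pi_{t+1}$. This proves the invariant.

An iteration without a split raises no alarm, so the loop ends after at most $n+1$ iterations. When it ends, all links are clean. The signature is then constant on every class, so the partition is stationary. ∎

### Proof of Lemma 4.8

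A renamed variable enters a class of at most half the previous size, which gives the first claim.

All variables in a class have the same degree, since the class is contained in one of $\Pi_0$. Give each link and each segment this degree as its weight. The initial links have total weight $O(N)$.

The ends of a broken link enter different classes, so at least one of them is renamed. Each variable belongs to at most two links. The broken links therefore have total weight $O(N\log N)$. A class with $r\ge1$ broken links produces $r+1\le2r$ segments and at most $r$ new links. So all links and segments together have weight $O(N\log N)$.

An alarm means that the watched median no longer belongs to $I(X,Y)$. By Lemma 3.5, the new interval lies within the previous one and on one side of that median. It has at most half the size, so each link is examined $O(\log N)$ times. An examination, or a signature computation for a segment, makes $O(\log N)$ calls per unit of weight. The total is $O(N\log^3N)$. ∎

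### Proof of Theorem 4.9

Compute the norms and the balanced program, and run Refine. By Lemma 4.8 and Proposition 4.6, the data structure uses $\tilde O(N\lambda)$ operations. Sorting the signatures of segments costs $\tilde O(\lambda)$ per unit of weight. Maintaining the sequences costs $\tilde O(1)$ per broken link or renamed variable. These terms are within the same bound.

By Theorem 4.7, the sequence of partitions does not depend on the coins. An attempt therefore aborts with probability at most $1/2$. Restarting with fresh coins takes at most two attempts in expectation.

Finally, sort the codes of the factors $w(X)$. By Theorem 4.1 and Lemma 4.5, equal codes correspond exactly to equal languages. To compare given words $\alpha,\beta$, append $w(\alpha)$ and $w(\beta)$ to $T$ at the outset. Since $\lambda=O(L+\log N)$, the stated bound follows. ∎

### Proof of Proposition 5.1

Here $\sim$ denotes bisimilarity. It is a norm-preserving congruence, and $\alpha\gamma\sim\beta\gamma$ implies $\alpha\sim\beta$ [10]. Lemma 3.2 thus remains true, with this cancellation law replacing the second paragraph of its proof.

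Given a partition with ordered class names $[X]$, define a morphism $h$ by induction on the norm:

$$h(X)=[X]\cdot\min\{a\,h(\alpha)\ :\ X\to a\alpha,\ \|\alpha\|=\|X\|-1\}.$$

The minimum is lexicographic and ranges over strings of equal length. It therefore commutes with appending a fixed suffix. So $h(X\gamma)$ is given by the same formula applied to the norm-reducing moves of $X\gamma$.

Let the signature of $X$ consist of $[X]$ and the set of pairs $(a,\,h(\alpha)h(X)^{-1})$ for all productions $X\to a\alpha$. The products are taken in the free group on letters and class names. Start with one class and refine by signatures until nothing changes.

**Soundness.** Let the partition be stationary and $h(X\gamma)=h(Y\delta)$. Then $X$ and $Y$ have equal signatures. Each production $X\to a\alpha$ is matched by some $Y\to a\beta$ with $h(\alpha)h(X)^{-1}=h(\beta)h(Y)^{-1}$, and conversely. Multiplying on the right by $h(X\gamma)=h(Y\delta)$ gives $h(\alpha\gamma)=h(\beta\delta)$. Equality under $h$ is thus a bisimulation.

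**Completeness.** The invariant $(*)$ holds initially. Under $(*)$, bisimilar words have equal images by induction on the norm, since their first variables share a class and their norm-reducing moves match. If $X\sim Y\eta$, the productions $X\to a\alpha$ and $Y\to a\beta$ match in both directions with $\alpha\sim\beta\eta$. The factor $h(\eta)$ cancels in the signature, so $X$ and $Y$ remain together and $(*)$ is preserved.

**Cost.** Represent $h(\alpha)h(X)^{-1}$ by the pair of strings left after removing their longest common suffix. A round then needs $\tilde O(N)$ concatenations, splits, lexicographic comparisons and longest-common-prefix queries, on strings and their reverses.

The zero-error structure of [9] supports these operations on a persistent collection of strings of total length $\Lambda$ in $O(\log\Lambda)$ time each, with high probability. Here $\log\Lambda=O(L+\log N)$, and a round that exceeds its time budget is restarted. There are at most $n$ rounds, giving $\tilde O(N^2L)$ expected operations. ∎
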